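\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cN}{{\mathcal N}}

\title[NLS on flat manifolds]{Strichartz estimates and energy scattering for NLS on flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove global Strichartz estimates and large data $H^1$ scattering for the defocusing intercritical NLS on the quotient of $\R^{d+1}$ by an arbitrary screw motion. It follows that on every complete flat manifold scattering holds in the interior of the range predicted by Hani and Pausader from the volume growth.
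\end{abstract}

\maketitle

\section{Introduction}
In \cite{HP} Hani and Pausader asked how far the volume growth of a manifold governs the asymptotics of the nonlinear Schr\"odinger equation. They proposed the following picture. If $M$ has dimension $n$ and
\begin{equation}\label{growth}
\inf_{z\in M}{\rm Vol}\,B(z,r)\sim r^d,\qquad r\to\infty,
\end{equation}
then linear waves should decay like $t^{-d/2}$, and the solutions to
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu+\Delta u=|u|^\alpha u,\qquad (t,z)\in\R\times M,\\
u(0)=f\in H^1(M)
\end{cases}
\end{equation}
should scatter for $4/d\le\alpha\le4/(n-2)$. Among the quotients of Euclidean space this has been tested, as far as we know, only on the products $\R^d\times\T^k$. In this paper we prove the scattering prediction on all such quotients, for $4/d<\alpha<4/(n-2)$.

The missing cases turn out to be the twisted cylinders
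$$
M_{R,L}=(\R^d\times\R)/\langle\gamma\rangle,\qquad \gamma(x,y)=(Rx,y+L),\qquad R\in O(d),\quad L>0,\quad d\ge2.
$$
If $R$ has infinite order, no finite cover of $M_{R,L}$ is isometric to a product $\R^d\times\T$. We write $n=d+1$ and $z=(x,y)$, and we identify functions on $M_{R,L}$ with $\gamma$-invariant functions on $\R^n$. For $K\ge1$ we set
$$
A_Kv(z)=\Big(\frac1{|B(z,1/K)|}\int_{B(z,1/K)}|v|^2\Big)^{1/2},
$$
where the ball is taken in $\R^n$. We begin with the linear flow.

\begin{thm}\label{linear}
Let $d\ge2$, $2+4/d<q<\infty$ and $s=\frac n2-\frac{n+2}q$. There is $C=C(d,q)$ such that for all $R\in O(d)$, $L\ge1$ and $K\ge1$ we have, on $M=M_{R,L}$,
\begin{equation}\label{str}
\|A_Ke^{it\Delta}f\|_{L^q(\R\times M)}\le CK^s\|f\|_{L^2(M)}.
\end{equation}
The same bound holds for vector valued $f$ such that $f\circ\gamma=Uf$, with $U$ a constant unitary matrix.
\end{thm}

No frequency localization is imposed in \eqref{str}. By \eqref{major} below it contains the global, scale invariant Strichartz estimate
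$$\|e^{it\Delta}P_Kf\|_{L^q(\R\times M)}\lesssim K^s\|f\|_{L^2(M)}$$
for the Littlewood--Paley pieces $P_Kf$. Functions of $|x|$ alone show that this is false for $q<2+4/d$.

\begin{remark}\label{earlier}
On products, global Strichartz estimates were proved by Tzvetkov and Visciglia \cite{TV1}, Hani and Pausader \cite{HP} and Barron \cite{Ba}; see \cite{End} for a recent endpoint result. There one can expand in Fourier series in $y$ and use the dispersion in $x$. On twisted cylinders the corresponding dispersive estimate is false. For $\beta\in C_0^\infty(\R)$ the kernel of $e^{it\Delta}\beta(D_y)$ is $O(t^{-1})$ on $\R^2\times\T$, while for almost every $R\in SO(2)$ it is in general no better than $t^{-1/2}$ on $M_{R,1}$ (see Remark~\ref{failure}).
\end{remark}

The proof of Theorem~\ref{linear} is organized around the counting function
\begin{equation}\label{mu}
\mu(z,r)=\#\{h\in\Z:\ |\gamma^hz-z|\le r\}.
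\end{equation}
As long as $\mu(z,\sqrt t)$ is small, a wave packet meets few copies of $z$, and we use the weighted extension estimate of Carbery, Iliopoulou and Wang \cite{CIW}. Once $\mu(z,\sqrt t)$ is large, the orbit of $z$ has enough arithmetic structure to produce cancellation in the sum over images. The two bounds meet exactly at the exponent $2+4/d$. The splitting of a $TT^*$ kernel into two parts, combined with a level set argument, is in the tradition of Bourgain \cite{Bo}.

We turn to the nonlinear problem.

\begin{thm}\label{cauchy}
Let $d\ge2$, $M=M_{R,L}$ and $4/d<\alpha<4/(d-1)$. For every $f\in H^1(M)$ the problem \eqref{NLS} has a global solution $u\in{\mathcal C}(\R;H^1(M))$ with $\sup_t\|u(t)\|_{H^1}<\infty$. It is the only solution such that $u$ and $\nabla u$ belong, for every compact interval $I$, to the space $S(I)$ defined by \eqref{S}.
\end{thm}

Our main result is that all these solutions are asymptotically free. There is no arithmetic condition on $R$.

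\begin{thm}\label{main}
Under the assumptions of Theorem~\ref{cauchy} there are $f_\pm\in H^1(M)$ such that
$$
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}f_\pm\|_{H^1(M)}=0.
$$
\end{thm}

\begin{cor}\label{flat}
Let $M$ be a complete connected flat manifold of dimension $n$ which satisfies \eqref{growth}. Assume $d\alpha>4$ and $(n-2)\alpha<4$. Then for every $f\in H^1(M)$ the problem \eqref{NLS} has a global solution which scatters in $H^1(M)$ in both time directions.
\end{cor}

\begin{remark}
For $M=\R^n$ this is due to Ginibre and Velo \cite{GV} and Nakanishi \cite{Na}. For $M=\R^d\times\T$ it is due to Tzvetkov and Visciglia \cite{TV2}, and their theorem also covers $R$ of finite order. Critical problems on products are studied in \cite{HP,CGYZ,CGZ,Zh,Luo}, among other papers. We do not treat the endpoints $\alpha=4/d$ and $\alpha=4/(n-2)$.
\end{remark}

As in \cite{TV2}, we deduce scattering from the linear theory together with a qualitative decay property, which comes from an interaction Morawetz estimate in the non compact variables.

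\begin{prop}\label{decay}
Let $u$ be given by Theorem~\ref{cauchy} and set
$$
{\mathcal M}(u(t))=\sup_{r\ge0}\int_{M\cap\{||x|-r|\le1\}}|u(t)|^2.
$$
Then $\int_\R{\mathcal M}(u(t))^3dt<\infty$, and ${\mathcal M}(u(t))\to0$ as $t\to\pm\infty$.
\end{prop}

\begin{remark}
Interaction Morawetz estimates originate in \cite{CKSTT}, and their use for decay statements of this kind is due to Visciglia \cite{Vis}. The weight $\langle x-x'\rangle$ of \cite{TV2} is not a function on $M\times M$ unless $R$ is the identity, so we work with $|x|$ and $|x'|$ only. We apply the one dimensional interaction estimate of \cite{PV,CGT} in the radial variable. The resulting errors are absorbed by a Lin--Strauss estimate \cite{LS} on $M\times M$.
\end{remark}

\section{Some Euclidean inequalities}
Implicit constants may depend on $d$, $q$, $\alpha$, $\eps$ and on fixed cut-off functions, but never on $R$ or $L$. We denote by $\|\theta\|$ the distance from $\theta\in\R$ to $\Z$.

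The next statement is \cite[Theorem 1.2]{CIW} for a compact piece of the paraboloid in $\R^{1+n}$ and an indicator weight. It rests on the refined decoupling theorem of \cite{GIOW}, and hence on \cite{BD}.

\begin{prop}\label{CIW}
Let $\hat g$ be supported in $\{|\xi|\le C_0\}\subset\R^n$ and let $E\subset\R^{1+n}$ be a measurable subset of a ball of radius $T\ge1$. Then for every $\eps>0$
$$
\int_E|e^{it\Delta}g|^2\le C(\eps,C_0,n)\,T^\eps\sup_{\mathcal T}|E\cap{\mathcal T}|^{\frac2{n+2}}\,\|g\|_{L^2(\R^n)}^2,
$$
where $\mathcal T$ runs over the tubes of radius $\sqrt T$, length $T$ and direction $(1,2\xi)$, $|\xi|\le C_0$.
\end{prop}

We shall use twice the following local orthogonality. Let $\phi\ge0$ be a Schwartz function on $\R^k$ with compactly supported Fourier transform. Let $v_c$, $c\in\Z^k$, have Fourier support in $c+[0,1)^k$. Then
\begin{equation}\label{orth}
\int\phi\,\Big|\sum_cv_c\Big|^2\lesssim\sum_c\int\phi\,|v_c|^2,
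\end{equation}
because $\int\phi v_c\bar v_{c'}=0$ unless $|c-c'|\lesssim1$.

\begin{lem}\label{short}
Let $T,N\ge1$ and let $Y\subset(\Z\cap[0,T])\times\R^n$ be $1$-separated. Assume that
\begin{equation}\label{tube}
\#\{(k,z)\in Y:\ |z-z_0-kv|\le\sqrt T\}\le N\qquad\hbox{for all }z_0,v\in\R^n.
\end{equation}
Then for every $g\in L^2(\R^n)$ and $\eps>0$
$$
\sum_{(k,z)\in Y}\int_{B(z,3)}|e^{ik\Delta}g|^2\lesssim T^\eps N^{\frac2{n+2}}\|g\|_{L^2}^2.
$$
\end{lem}
\begin{proof}
The assumptions on $Y$ are invariant under $(k,z)\mapsto(k,z+w+kv)$. We apply \eqref{orth} to the translates of some $\phi\ge1_{B(0,3)}$, and then a Galilean transformation to each piece. In this way it suffices to bound $\sum_{Y}|u(k,z)|^2$, where $u=e^{it\Delta}g$ and $\hat g$ is supported in $[0,1]^n$.

The space-time Fourier transform of $u$ is supported in a fixed compact set. Hence, with convolutions in $\R^{1+n}$,
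$$|u|^2\lesssim|u|^2*\langle\cdot\rangle^{-n-2}*1_{B(0,1/4)}.$$
The space-time translates of $u$ are solutions with the same frequency support and the same mass. So it suffices to bound $\int_E|u|^2$, where $E$ is the union of the disjoint balls of radius $1/4$ centered on $Y$.

Let $\psi\in C_0^\infty(\R^n)$ be equal to one on $[0,1]^n$. Divide $\R^n$ into cubes $Q$ of side $T$, and let $g_Q$ be the restriction of $g$ to the concentric cube of side $CT$, with $C$ large. The kernel of $e^{it\Delta}\psi(D)$ decays rapidly for $|z|\gg1+|t|$. Therefore on $[-1,T+1]\times Q$ we have
$$
|u|^2\lesssim|e^{it\Delta}\psi(D)g_Q|^2+T^{-1}\langle\cdot\rangle^{-n-1}*|g|^2.
$$
The last term contributes $O(\|g\|_{L^2}^2)$ in total. For the first one we use Proposition~\ref{CIW}, in which $|E\cap{\mathcal T}|\lesssim N$ by \eqref{tube}. We conclude since $\sum_Q\|g_Q\|_{L^2}^2\lesssim\|g\|_{L^2}^2$.
\end{proof}

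Finally we recall the Kusmin--Landau inequality \cite[Theorem 2.1]{GK}. If $\Phi$ is real and $C^1$ on an interval $I$, $\Phi'$ is monotone and ${\rm dist}(\Phi',2\pi\Z)\ge\lambda>0$ on $I$, then
\begin{equation}\label{KL}
\Big|\sum_{h\in I\cap\Z}e^{i\Phi(h)}\Big|\lesssim\lambda^{-1}.
\end{equation}

\section{A dispersive estimate along the orbits}
The method of images leads to the following exponential sum. The restriction to the set $\mathcal H$ will make the phase convex.

\begin{lem}\label{sum}
Let $m\ge1$ and $H,\sigma\ge1$. For $j=1,\dots,m$ let $\lambda_j\ge0$ and $\theta_j,\phi_j\in\R$ be such that
\begin{equation}\label{rec}
\#\{h\in\Z:\ |h|\le H,\ \lambda_j\|h\theta_j\|^2\le1\}\ge H/\sigma.
\end{equation}
Set $J=\{j:\lambda_j>(24\sigma)^2\}$ and
$${\mathcal H}=\{h\in\Z:\ \cos2\pi(h\theta_j+\phi_j)\ge0\hbox{ for all }j\in J\}.$$
Then for every $\omega\in\R$ and every interval $I$ of length at most $H^2$,
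$$
\Big|\sum_{h\in I\cap{\mathcal H}}\exp i\Big(\frac{h^2}{4H^2}+\omega h-\sum_{j=1}^m\lambda_j\cos2\pi(h\theta_j+\phi_j)\Big)\Big|\le C(m)\,\sigma^{2m}H\log(2H).
$$
\end{lem}
\begin{proof}
There are at most $2H^2$ terms, so we may assume $3\sigma\le H$.

\medskip\noindent\emph{Step One: the indices outside $J$.}
The periodic function $\phi\mapsto e^{-i\lambda\cos2\pi\phi}$ has $H^1$ norm $O(1+\lambda)$, so its Fourier coefficients have $\ell^1$ norm $O(1+\lambda)$. We expand the factors with $j\notin J$ in Fourier series. Each of them costs $O(\sigma^2)$ and only changes $\omega$. It remains to prove the bound $\sigma^{2|J|}H\log(2H)$ when only the indices $j\in J$ appear in the phase.

\medskip\noindent\emph{Step Two: for $j\in J$ the angle $\theta_j$ is close to a rational.}
This is a form of Vinogradov's lemma. The parallelogram
$$\{(h,h')\in\R^2:\ |h|\le H,\ |h\theta_j-h'|\le\lambda_j^{-1/2}\}$$
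has area less than $H/(6\sigma)$, and it contains $N\ge H/\sigma\ge3$ integer points. If they were not collinear, by Pick's formula their convex hull would have area at least $N/2-1\ge N/6$, which is impossible. So they are the multiples $k(\ell_j,\ell_j')$, $|k|\le(N-1)/2$, of a primitive vector. We can take $\ell_j\ge1$, because $\lambda_j>1$. Since $(N-1)/2\ge H/(3\sigma)$, we get $\ell_j\le3\sigma$ and $|\ell_j\theta_j-\ell_j'|\le3\sigma\lambda_j^{-1/2}/H$. With $\vartheta_j=\theta_j-\ell_j'/\ell_j$ and $N_j=(3\sigma/\ell_j)^2\ge1$, this gives
\begin{equation}\label{approx}
|\vartheta_j|\le\frac1{8H},\qquad\lambda_j\vartheta_j^2\le\frac{N_j}{H^2},\qquad\ell_jN_j\le9\sigma^2.
\end{equation}
Let $\ell=\prod_{j\in J}\ell_j$. If $\ell>H$ the trivial bound $2H^2\le2\ell H$ is enough, so we assume $\ell\le H$. Fix a residue class modulo $\ell$. On it the phase coincides modulo $2\pi$ with
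$$
\Phi(h)=\frac{h^2}{4H^2}+\omega h+\sum_{j\in J}\Phi_j(h),\qquad\Phi_j(h)=-\lambda_j\cos2\pi(h\vartheta_j+\phi_j'),
$$
for suitable $\phi_j'$. We regard $h$ as a real variable. The summation is restricted to $\bigcap_{j\in J}U_j$, where $U_j=\{h\in I:\Phi_j(h)\le0\}$ and the empty intersection is $I$. On $U_j$ we have $0\le\Phi_j''\le4\pi^2N_j/H^2$.

\medskip\noindent\emph{Step Three: splitting into sets on which $\Phi'$ increases.}
We claim that $U_j$ can be partitioned into $O(N_j)$ sets $V$ such that:
\begin{itemize}
\item[(a)] $\Phi_j'(h)-\Phi_j'(h')\ge-(h-h')/(4mH^2)$ for $h>h'$ in $V$;
\item[(b)] the oscillation of $\Phi_j'$ on $V$ is $O(1)$;
\item[(c)] the part of $V$ in an interval of length $\Lambda\ge H$ is a union of $O(\Lambda/H)$ intervals.
\end{itemize}
This is obvious if $\vartheta_j=0$. Otherwise put $P=1/|\vartheta_j|\ge8H$. Then $U_j$ is the part in $I$ of a $P$-periodic union of intervals of length $P/2$. By \eqref{approx} we have $|\Phi_j'|\le2\pi N_jP/H^2$.

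If $N_jP\ge H^2$, we cut $I$ into $O(N_j)$ intervals of length at most $H^2/N_j\le P$. Each meets $U_j$ in at most two intervals, which we take as the sets $V$. On each of them $\Phi_j'$ is nondecreasing and varies by at most $4\pi^2$.

If $N_jP<H^2$, then (b) is automatic. We number the components of $U_j$ consecutively and group them by their number modulo $\lceil16\pi mN_j\rceil+1$. Property (c) is clear, and (a) holds inside each component. If $h>h'$ lie in different components of one group, then $h-h'\ge16\pi mN_jP$, so that
$$|\Phi_j'(h)-\Phi_j'(h')|\le4\pi N_jP/H^2\le(h-h')/(4mH^2).$$
The claim is proved.

Intersecting these partitions, we split $\bigcap_jU_j$ into $O(\prod_jN_j)$ sets $V$. Each of them satisfies (c), the oscillation of $\Phi'$ on it is $O(1)$, and
\begin{equation}\label{mono}
\Phi'(h)-\Phi'(h')\ge\frac{h-h'}{4H^2}\qquad\hbox{for }h>h'\hbox{ in }V.
\end{equation}

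\medskip\noindent\emph{Step Four: the sum over one set $V$.}
We divide $V$ according to the point $\xi\in(2\pi/\ell)\Z$ nearest to $\Phi'(h)$. Only $O(\ell)$ points $\xi$ occur. By \eqref{mono} the part where $|\Phi'-\xi|\le1/H$ has diameter $O(H)$, so it contains $O(H/\ell)$ elements of our residue class.

For $l\ge1$ the part where $2^{l-1}/H<|\Phi'-\xi|\le2^l/H$ has diameter $O(2^lH)$. By (c) and \eqref{mono} it consists of $O(2^l)$ intervals, on which $\Phi'$ is monotone. We apply \eqref{KL} along the progression of step $\ell$, and find that each interval contributes $O(2^{-l}H/\ell)$. Only $O(\log(2H))$ values of $l$ occur. Hence $V$ contributes $O(H\log(2H))$.

We sum over the sets $V$ and the residue classes. This gives a factor $\ell\prod_jN_j\lesssim\sigma^{2|J|}$, by \eqref{approx}.
\end{proof}

For the rest of this section $R\in SO(d)$ and $L\ge1$. Let $m=\lfloor d/2\rfloor$. We choose orthonormal coordinates $\R^d=\C^m\times\R^{d-2m}$ in which $R$ multiplies $x_j\in\C$ by $e^{2\pi i\theta_j}$ and fixes the last factor. We call \emph{sector} a set $\Omega\subset\R^n$ obtained by requiring each of $x_1,\dots,x_m$ to lie in a given closed quadrant of $\C$. The $4^m$ sectors cover $\R^n$.

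Fix an even $\beta\in C_0^\infty(\R)$ with $0\le\beta\le1$ and $\beta=1$ on $[-1,1]$. The convolution kernel of $e^{it\Delta}\beta(D_y)^2$ on $\R^n$ is
\begin{equation}\label{G}
G_t(z)=(4\pi it)^{-n/2}e^{i|z|^2/4t}\,b_t(y/2t).
\end{equation}
Here $b_t$ is the Fourier transform of $e^{iy^2/4t}{\mathcal F}^{-1}(\beta^2)(y)$. It is bounded in the Schwartz class for $|t|\ge1$.

\begin{prop}\label{long}
Let $\Omega$ be a sector, $|t|\ge1$ and $z,z'\in\R^n$. Set $\mu=\min\{\mu(z,\sqrt{|t|}),\mu(z',\sqrt{|t|})\}$. Then the norm on $\ell^2(\Z)$ of the matrix
$$
\big(1_\Omega(\gamma^hz)\,G_t(\gamma^hz-\gamma^{h'}z')\,1_\Omega(\gamma^{h'}z')\big)_{h,h'\in\Z}
$$
is at most $C\min\{|t|^{-(d-1)/2},\ \mu^{-d}\log(2|t|)\}$.
\end{prop}
\begin{proof}
By complex conjugation we may assume $t\ge1$. Since $G_t$ is radial in $x$, we have $G_t(\gamma^hz-\gamma^{h'}z')=G_t(\gamma^{h-h'}z-z')$. The first bound follows from
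$$\sum_h|G_t(\gamma^hz-z')|\lesssim t^{-n/2}(1+t/L)\lesssim t^{-(d-1)/2}.$$

Put $H=\sqrt t/L$. If $H<1$ then $\mu=1$, and the second bound follows from the first. Otherwise $\mu\le3H$, and we put $\sigma=3H/\mu\ge1$. Define $\lambda_j\ge0$ and $\phi_j$ by $x_j\overline{x_j'}=2t\lambda_je^{2\pi i\phi_j}$. Up to an affine function of $h$,
$$
\frac{|\gamma^hz-z'|^2}{4t}\quad\hbox{equals}\quad\frac{h^2}{4H^2}-\sum_{j=1}^m\lambda_j\cos2\pi(h\theta_j+\phi_j).
$$
Let us check \eqref{rec}. Fix $j$ and suppose for instance that $|x_j|\ge|x_j'|$. At least $\mu$ integers $h$ satisfy $|\gamma^hz-z|\le\sqrt t$. For them $|h|\le H$ and $4|x_j|\,\|h\theta_j\|\le\sqrt t$, hence $\lambda_j\|h\theta_j\|^2\le1$. If $|x_j|<|x_j'|$ we argue with $z'$.

Let $\mathcal H$ be as in Lemma~\ref{sum}. If $\gamma^hz$ and $\gamma^{h'}z'$ both lie in $\Omega$, then ${\rm Re}\,(e^{2\pi i(h-h')\theta_j}x_j\overline{x_j'})\ge0$ for all $j$, so $h-h'\in{\mathcal H}$. We may therefore insert the factor $1_{\mathcal H}(h-h')$ without changing the matrix. Removing the two factors $1_\Omega$ then leaves a convolution operator, so the norm is at most
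$$
\sup_{\omega\in\R}\Big|\sum_{h\in{\mathcal H}}G_t(\gamma^hz-z')e^{i\omega h}\Big|.
$$
We cut the range of $h$ into intervals of length $H^2$. On each of them the argument $(Lh+y-y')/2t$ of $b_t$ runs over an interval of length $1/(2L)$. Hence the suprema and the total variations of $b_t$ on these intervals add up to $O(L)$. By partial summation and Lemma~\ref{sum} we get the bound
$$
Ct^{-n/2}L\,\sigma^{2m}H\log(2H)\lesssim t^{-d/2}(H/\mu)^d\log(2t)\le\mu^{-d}\log(2t).\qedhere
$$
\end{proof}

\begin{remark}\label{failure}
Let $d=2$, $L=1$, and let $e^{2\pi i\theta_1}$ be transcendental. At a diagonal point with $|x|=r$, the kernel of $e^{it\Delta}\beta(D_y)^2$ on $M$ is
$$
(4\pi it)^{-3/2}\sum_{h\in\Z}b_t(h/2t)\,e^{ih^2/4t}\,e^{ir^2(1-\cos2\pi h\theta_1)/2t}.
$$
The terms $h$ and $-h$ are equal, and the numbers $1-\cos2\pi h\theta_1$, $h\ge1$, are rationally independent. By Kronecker's theorem the supremum in $r$ of the modulus is $(4\pi t)^{-3/2}\sum_h|b_t(h/2t)|$. This is of size $t^{-1/2}$ for large $t$, as stated in Remark~\ref{earlier}.
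\end{remark}

\section{Proof of Theorem \ref{linear}}
The change of variables $u(t/K^2,z/K)$ replaces $L$ by $KL$ and reduces \eqref{str} to $K=1$. Passing to the double cover $M_{R^2,2L}$, we may also assume $R\in SO(d)$.

We call \emph{configuration} a finite set $\cP\subset\Z\times M$ in which distinct elements with the same time are at distance at least one in $M$. Since $L\ge1$, its full preimage $\widetilde\cP\subset\Z\times\R^n$ is $1$-separated. For $\zeta=(x_0,y_0)$ we set $B_\zeta=\{|x-x_0|\le2,\ |y-y_0|\le2\}$. Thus $B_\zeta\subset B(\zeta,3)$ and $B_{\gamma\zeta}=\gamma B_\zeta$.

\begin{prop}\label{restricted}
If $\cP$ is a configuration with at most $X$ elements, $X\ge2$, then for all $g\in L^2(\R^n)$ and $\eps>0$
\begin{equation}\label{restr}
\sum_{(k,\zeta)\in\widetilde\cP}\int_{B_\zeta}|e^{ik\Delta}g|^2\lesssim X^{\frac2{d+2}+\eps}\|g\|_{L^2(\R^n)}^2.
\end{equation}
\end{prop}
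\begin{proof}
\emph{Step One: localization of the frequency in $y$.}
We apply \eqref{orth} in the variable $y$, with $1_{[-2,2]}\le\phi\lesssim\sum_{l\in\Z}\langle l\rangle^{-2}1_{[l-2,l+2]}$. Then we apply a Galilean transformation in $y$ to each piece. This replaces $\cP$ by its images under the maps $(k,x,y)\mapsto(k,x,y+l-2ck)$. These are again configurations, since the translations in $y$ are isometries of $M$. Hence we may assume $g=\beta(D_y)g$.

\medskip\noindent\emph{Step Two: choice of a time scale.}
Set $\mu_0=X^{1/(d+2)}$, and notice that $\mu(\cdot,r)$ is $\gamma$-invariant. To $(k,\zeta)\in\cP$ we attach the least $r\in\{1,2,4,\dots\}$ such that $\mu(\zeta,r)>\mu_0$ or $r\ge X$. There are $O(\log X)$ possible values, so we may assume that $r$ is the same for all the elements of $\cP$. We put $T=49r^2\lesssim X^2$.

By minimality $\mu(\zeta,r/2)\le\mu_0$; for $r=1$ this holds because $\mu(\zeta,1/2)=1$. So a ball of radius $r/4$ contains at most $\mu_0$ points of the orbit of $\zeta$. Consequently
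\begin{equation}\label{sparse}
\hbox{a ball of radius $\sqrt T$ contains $O(\mu_0)$ points of the orbit of $\zeta$.}
\end{equation}
On the other hand $\sqrt T\ge r+6$, hence
\begin{equation}\label{dense}
T<X^2\quad\Longrightarrow\quad\mu(z,\sqrt T)\ge\mu(\zeta,r)>\mu_0\quad\hbox{for all }z\in B_\zeta.
\end{equation}

Fix a sector $\Omega$ and a lift $(k_p,\zeta_p)$ of each $p\in\cP$. We define
$$
S_p:L^2(\R^n)\to L^2(B_{\zeta_p};\ell^2(\Z)),\qquad S_pg(z,h)=\big(1_\Omega\,e^{ik_p\Delta}\beta(D_y)g\big)(\gamma^hz),
$$
and $S=(S_p)_{p\in\cP}$. Since the sectors cover $\R^n$, it suffices to bound $\|S\|^2=\|SS^*\|$. For $a\in\Z$ let $S^{(a)}$ be the family of those $S_p$ with $aT\le k_p<(a+1)T$. Separating the blocks with $|a-a'|\le1$ from the others, we get
\begin{equation}\label{split}
\|SS^*\|\le3\sup_a\|S^{(a)}\|^2+X\sup_{|k_p-k_{p'}|\ge T}\|S_pS_{p'}^*\|.
\end{equation}

\medskip\noindent\emph{Step Three: short times.}
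We apply Lemma~\ref{short}, after a translation in time, to the part of $\widetilde\cP$ with $aT\le k<(a+1)T$. By \eqref{sparse} each element of $\cP$ contributes $O(\mu_0)$ points to the set in \eqref{tube}. Thus $N\lesssim X\mu_0=X^{(d+3)/(d+2)}$. Since $n+2=d+3$, we obtain
$$\|S^{(a)}\|^2\lesssim X^{\frac2{d+2}+\eps}.$$

\medskip\noindent\emph{Step Four: long times.}
Let $t=k_p-k_{p'}$ with $|t|\ge T$. The operator $S_pS_{p'}^*$ has an operator valued kernel on $B_{\zeta_p}\times B_{\zeta_{p'}}$, which is the matrix of Proposition~\ref{long}. If $|t|\ge X^2$ its norm is $O(1/X)$, because $d\ge2$. If $T\le|t|<X^2$ its norm is $O(\mu_0^{-d}\log X)$, by \eqref{dense}. So the last term of \eqref{split} is at most
$$C(1+X\mu_0^{-d}\log X)\lesssim X^{\frac2{d+2}}\log X.\qedhere$$
\end{proof}

\noindent{\em Proof of Theorem \ref{linear}.}
By density we may assume that $f$ is smooth and compactly supported in $x$. Let $u=e^{it\Delta}f$. We shall only use that $u$ solves the free equation on $\R^n$ and that $|u|$, $|\nabla u|$ are $\gamma$-invariant. Since \eqref{restr} applies to each component, the argument covers the vector valued case.

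Let $\chi\in C_0^\infty(\R)$ be equal to one on $[-1,1]$, and put $g_\Lambda=\chi(y/\Lambda)f$. For large $\Lambda$ we have $\|g_\Lambda\|_{L^2(\R^n)}^2\lesssim(\Lambda/L)\|f\|_{L^2(M)}^2$. For fixed $t$ and $f$ the Duhamel formula gives
$$\|e^{it\Delta}g_\Lambda-\chi(y/\Lambda)u(t)\|_{L^2(\R^n)}=O(\Lambda^{-1/2}).$$
Every point of $M$ has at least $\Lambda/L$ lifts in $\{|y|\le\Lambda-2\}$. We apply \eqref{restr} to $g_\Lambda$, divide by $\Lambda/L$ and let $\Lambda\to\infty$. This gives
\begin{equation}\label{onM}
\sum_{(k,\zeta)\in\cP}m_{k,\zeta}\lesssim(\#\cP)^{\frac2{d+2}+\eps}\|f\|_{L^2(M)}^2,\qquad m_{k,\zeta}=\int_{B_\zeta}|u(k)|^2,
\end{equation}
for every configuration $\cP$.

Let $\mathcal Z$ be a maximal $1$-separated subset of $M$. By \eqref{onM}, the $j$-th largest of the numbers $m_{k,\zeta}$, $(k,\zeta)\in\Z\times{\mathcal Z}$, is at most $Cj^{-\frac d{d+2}+\eps}\|f\|_{L^2}^2$. Since $q/2>(d+2)/d$, for $\eps$ small we get
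$$
\sum_{k\in\Z}\int_M(A_1u(k))^q\lesssim\sum_{k\in\Z}\sum_{\zeta\in{\mathcal Z}}m_{k,\zeta}^{q/2}\lesssim\|f\|_{L^2(M)}^q.
$$
This bound extends to all $f\in L^2$. We apply it to $e^{i\tau\Delta}f$ and integrate over $0\le\tau\le1$.
\hfill$\Box$

\section{Fixing the function spaces and proof of Theorem \ref{cauchy}}
From now on $4/d<\alpha<4/(d-1)$. By the scaling $L^{2/\alpha}u(L^2t,Lz)$ we assume $L=1$. We fix
$$
2+\frac4d<q<\alpha+2,\qquad s=\frac n2-\frac{n+2}q>0,\qquad\delta=1-\frac{(d-1)\alpha}4>0.
$$
A direct computation gives
\begin{equation}\label{exp}
2s+(s-1)(q-2)+\Big(\frac n2-1\Big)(\alpha+2-q)=-2\delta.
\end{equation}
In the sequel $K\in\{1,2,4,\dots\}$. For an interval $I$ we set
\begin{equation}\label{S}
\|v\|_{S(I)}=\sup_{t\in I}\|v(t)\|_{L^2(M)}+\sup_KK^{-s}\|A_Kv\|_{L^q(I\times M)}.
\end{equation}
We write $Du=(u,\nabla u)$. It satisfies $Du\circ\gamma=U\,Du$ with $U={\rm diag}(1,R,1)$, so Theorem~\ref{linear} gives $\|De^{it\Delta}f\|_{S(\R)}\lesssim\|f\|_{H^1}$.

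Let $1=\sum_KP_K$ be a smooth radial Littlewood--Paley decomposition on $\R^n$, where $P_1$ contains all the low frequencies. Put $\kappa_K(z)=K^n\langle Kz\rangle^{-n-1}$ and
$$u_K^*(z)=\sup_{B(z,1/K)}|P_Ku|.$$
The function $\kappa_K$ is essentially constant on balls of radius $1/K$. Moreover, for $K\ge2$, $P_Ku$ is the convolution of $K^{-1}\nabla u$ with a kernel which is $O(\kappa_K)$. Hence
\begin{equation}\label{major}
u_K^*\lesssim\kappa_K*A_Ku,\qquad u_K^*\lesssim K^{-1}\kappa_K*A_KDu.
\end{equation}
Convolution with a radial integrable function is bounded on every $L^p(M)$, by Schur's test. Averaging over balls preserves integrals over $M$. In particular $\|A_Kv\|_{L^2}=\|v\|_{L^2}$. Interpolating with the obvious $L^\infty$ bound, we get
\begin{equation}\label{bern}
\|A_Kv\|_{L^p(M)}\lesssim K^{\frac n2-\frac np}\|v\|_{L^2(M)},\qquad2\le p\le\infty.
\end{equation}

In the next lemma the loss depends only on the frequency of $u$. The averages $A_K$ play here the role of the Galilean decomposition into cubes which is used on tori (see \cite{HTT}, and \cite{Lee,KK} for non algebraic powers).

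\begin{lem}\label{nonlin}
Let $t_0\in I$ and let $F$ be a scalar or vector valued function as in Theorem~\ref{linear}, with $|F|\le|u|^\alpha|v|$. Then
\begin{equation}\label{duh}
\Big\|\int_{t_0}^te^{i(t-\tau)\Delta}F(\tau)d\tau\Big\|_{S(I)}\lesssim Z(u,I)\,\|v\|_{S(I)},
\end{equation}
where
\begin{gather*}
Z(u,I)=\|Du\|_{S(I)}^{q-2}\sum_KK^{-\delta}\min\{1,K^2|I|\}^{\frac{q-2}q}\,\eta_K(u,I)^{\alpha+2-q},\\
\eta_K(u,I)=K^{1-\frac n2}\|P_Ku\|_{L^\infty(I\times M)}\lesssim\sup_{t\in I}\|u(t)\|_{H^1}.
\end{gather*}
If the right hand side of \eqref{duh} is finite, then $F\in L^{q'}(I\times M)$ and the integral is continuous in $t$ with values in $L^2$.
\end{lem}
\begin{proof}
The bound on $\eta_K$ follows from \eqref{major} and \eqref{bern}. We have $\int_M|G||w|\le\int_MA_KG\,A_Kw$. By duality, Theorem~\ref{linear} therefore gives
$$\Big\|\int_Ie^{-i\tau\Delta}G\,d\tau\Big\|_{L^2}\lesssim K^s\|A_KG\|_{L^{q'}(I\times M)}.$$
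We compose this with \eqref{str} at an arbitrary second scale. Since $q'<q$, the Christ--Kiselev lemma \cite{CK} allows us to truncate the time integral at $t$. Thus
\begin{equation}\label{ret}
\Big\|\int_{t_0}^te^{i(t-\tau)\Delta}G\,d\tau\Big\|_{S(I)}\lesssim K^s\|A_KG\|_{L^{q'}(I\times M)}.
\end{equation}
The integral is continuous in $L^2$, because $G\in L^{q'}(I;L^2)$ by the dual of \eqref{bern}.

Almost everywhere $|u|\le\sum_K|P_Ku|\lesssim\sup_KK^{\delta/\alpha}|P_Ku|$. Hence
$$|u|^\alpha\lesssim W:=\sum_KK^\delta|P_Ku|^\alpha.$$
We write $F=\sum_KF_K$ with $F_K=K^\delta|P_Ku|^\alpha F/W$, and $F_K=0$ where $W=0$. Then $A_KF_K\lesssim K^\delta(u_K^*)^\alpha A_Kv$. By the H\"older inequality on $I\times M$,
$$
K^s\|A_KF_K\|_{L^{q'}}\lesssim K^{2s+\delta}\|u_K^*\|_{L^q}^{q-2}\|u_K^*\|_{L^\infty}^{\alpha+2-q}\|v\|_{S(I)}.
$$
From \eqref{major}, \eqref{S} and \eqref{bern} we get
$$\|u_K^*\|_{L^q(I\times M)}\lesssim K^{s-1}\min\{1,K^2|I|\}^{1/q}\|Du\|_{S(I)}.$$
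We now use \eqref{exp}, apply \eqref{ret} to each $F_K$ and sum over $K$. The same bounds show that $W\in L^{q/(q-2)}$, so $W$ is finite almost everywhere. The series $\sum_KF_K$ converges in $L^{q'}$, since $\|F_K\|_{L^{q'}}\le\|A_KF_K\|_{L^{q'}}$.
\end{proof}

In particular
\begin{equation}\label{smalltime}
Z(u,I)\le c(|I|)\,\|Du\|_{S(I)}^\alpha,
\end{equation}
where $c$ is bounded and $c(\tau)\to0$ as $\tau\to0$.

\medskip\noindent{\em Proof of Theorem \ref{cauchy}.}
For $1\le\nu\le\infty$ we set $\cN_\nu(u)=\min\{|u|,\nu\}^\alpha u$. Uniformly in $\nu$,
$$
|D\cN_\nu(u)|\lesssim|u|^\alpha|Du|,\qquad|\cN_\nu(u)-\cN_\nu(v)|\lesssim(|u|^\alpha+|v|^\alpha)|u-v|.
$$

\medskip\noindent\emph{Step One: local theory.}
We use Kato's method \cite{Ka}. Let $\|f\|_{H^1}\le B$ and $I=[-\tau,\tau]$. The set
$$\{u\in{\mathcal C}(I;L^2):\ \|Du\|_{S(I)}\le CB\}$$
is complete for the distance $\|u-v\|_{S(I)}$, by weak lower semicontinuity. Take $C$ large and $\tau=\tau(B)$ small, independently of $\nu$. By Lemma~\ref{nonlin} and \eqref{smalltime}, the map
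$$u\mapsto e^{it\Delta}f-i\int_0^te^{i(t-t')\Delta}\cN_\nu(u(t'))dt'$$
is then a contraction of this set. Its fixed point lies in ${\mathcal C}(I;H^1)$. The same difference estimate, on short intervals, gives the uniqueness statement.

\medskip\noindent\emph{Step Two: the truncated equation.}
For $\nu<\infty$ the map $\cN_\nu$ is Lipschitz on $L^2(M)$. By the abstract theory \cite[Theorem 3.3.1]{Caz}, the equation with nonlinearity $\cN_\nu$ and datum $f$ has a unique solution $u_\nu\in{\mathcal C}(\R;L^2)$. It preserves $H^1$ and $H^2$ regularity, and it conserves the mass and the energy
$$\int_M\frac12|\nabla u|^2+F_\nu(|u|),\qquad F_\nu(r)=\int_0^r\cN_\nu(r')dr'.$$
We have $0\le F_\nu\le F_\infty$ and $H^1(M)\subset L^{\alpha+2}(M)$. Hence $\|u_\nu(t)\|_{H^1}\le B$ for all $t$ and $\nu$, where $B$ depends only on $\|f\|_{H^1}$. By uniqueness, on each interval of length $\tau(B)$ the function $u_\nu$ is the fixed point of Step One.

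\medskip\noindent\emph{Step Three: passage to the limit.}
Suppose that the solution $u$ of \eqref{NLS} is defined up to time $t_0$, and that $u_\nu(t_0)\to u(t_0)$ in $L^2$. Then $\|u(t_0)\|_{H^1}\le B$, so $u$ extends to $I=[t_0,t_0+\tau(B)]$. Choose $\eps>0$ with $\alpha+\eps<4/(d-1)$. We have
$$|\cN_\nu(u)-\cN_\infty(u)|\le\nu^{-\eps}|u|^{\alpha+\eps}|u|,$$
and Lemma~\ref{nonlin} applies to the power $\alpha+\eps$ with the same $q$. Together with the contraction estimate, this gives
$$\|u_\nu-u\|_{S(I)}\le C(B)\big(\|u_\nu(t_0)-u(t_0)\|_{L^2}+\nu^{-\eps}\big).$$
We iterate in both time directions. It follows that $u$ is global, that $u_\nu\to u$ in $L^2$ locally uniformly in time, and that $\|u(t)\|_{H^1}\le B$.
\hfill$\Box$

\section{Radial interaction Morawetz estimates and proof of Proposition \ref{decay}}

\begin{lem}\label{mor}
Let $\nu<\infty$, and let $v\in{\mathcal C}(\R;H^2)$ solve $i\partial_tv+\Delta v=\cN_\nu(v)$ with $\sup_t\|v(t)\|_{H^1}\le B$. Then
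$$\int_\R{\mathcal M}(v(t))^3dt\le C(d)B^6.$$
\end{lem}
\begin{proof}
Set $\rho=|v|^2$, $J=2\,{\rm Im}\,(\bar v\nabla v)$ and $\Pi=\bar v\cN_\nu(v)-2F_\nu(|v|)\ge0$. We have $\partial_t\rho+{\rm div}\,J=0$. For a smooth vector field $X$ on $M$, bounded together with its derivatives, we have the usual identity
\begin{equation}\label{virial}
\frac d{dt}\int_MX\cdot J=\int_M4\,{\rm Re}\sum_{k,l}\partial_kX_l\,\partial_kv\,\partial_l\bar v-\rho\,\Delta\,{\rm div}X+2\Pi\,{\rm div}X.
\end{equation}

\medskip\noindent\emph{Step One: an estimate on $M\times M$.}
The function $a=(1+|x|^2+|x'|^2)^{1/2}$ is well defined and convex on $M\times M$. Since $2d\ge4$,
$$
-\Delta^2a=\frac{(2d-1)(2d-3)}{a^3}+\frac{6(2d-3)}{a^5}+\frac{15}{a^7}\ge\frac3{a^3}.
$$
We write the analogue of \eqref{virial} for $v(z)v(z')$ and $X=\nabla a$. Its nonlinear term is $2\Pi(z)\rho(z')\Delta_xa+2\rho(z)\Pi(z')\Delta_{x'}a\ge0$. Since $|\nabla a|\le1$, integration in time gives
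\begin{equation}\label{LS}
\int_\R{\mathcal E}(t)dt\lesssim B^4,\qquad{\mathcal E}=\iint_{M\times M}\frac{\rho(z)\rho(z')}{a^3}.
\end{equation}

\medskip\noindent\emph{Step Two: the radial conservation laws.}
Let $v_{\rm rad}=\frac x{|x|}\cdot\nabla_xv$, and set
$$w=v_{\rm rad}+\frac{d-1}{2|x|}v,\qquad j=2\,{\rm Im}\,(\bar vv_{\rm rad})=2\,{\rm Im}\,(\bar vw).$$
We take $X=\varphi(|x|)(x/|x|,0)$ in \eqref{virial}, with $0\le\varphi\in C_0^\infty(0,\infty)$. With $c_d=(d-1)(d-3)\ge-1$ we have
$$
{\rm div}X=\varphi'+\frac{d-1}{|x|}\varphi,\qquad\Delta\,{\rm div}X=\varphi'''+\frac{2(d-1)}{|x|}\varphi''+c_d\Big(\frac{\varphi'}{|x|^2}-\frac\varphi{|x|^3}\Big).
$$
An integration by parts gives
$$
\int_M4\varphi'|w|^2=\int_M4\varphi'|v_{\rm rad}|^2-\Big(\frac{2(d-1)}{|x|}\varphi''+c_d\frac{\varphi'}{|x|^2}\Big)\rho.
$$
We discard the nonnegative terms $4\varphi|x|^{-1}(|\nabla_xv|^2-|v_{\rm rad}|^2)$ and $2(d-1)\varphi|x|^{-1}\Pi$, and obtain
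\begin{equation}\label{radial}
\frac d{dt}\int_M\varphi j\ge\int_M\varphi'\,(4|w|^2+2\Pi)-\varphi'''\rho-\frac\varphi{|x|^3}\rho.
\end{equation}

Fix $0\le\chi_0\in C_0^\infty(-2,2)$ with $\chi_0=1$ on $[-1,1]$. For a function $g$ on $M$ we write $\tilde g(r)=\int_M\chi_0(r-|x|)g$. We also put $e=4|w|^2+2\Pi$ and $m(r)=\int_{-\infty}^r\tilde\rho$. For $r\ge3$ the weight $\chi_0(r-|x|)$ is supported in $|x|\ge r/3$. The continuity equation, \eqref{radial} and the Cauchy--Schwarz inequality give, for $r\ge3$,
\begin{equation}\label{1d}
\partial_tm=-\tilde\jmath,\qquad\partial_t\tilde\jmath\ge-\partial_r\tilde e+\partial_r^3\tilde\rho-27r^{-3}\tilde\rho,\qquad\tilde\jmath^{\,2}\le\tilde\rho\,\tilde e.
\end{equation}
The functions $\tilde\rho$, $\tilde\jmath$, $\tilde e$ and their $r$-derivatives are integrable on $(3,\infty)$. This justifies the integrations by parts below.

\medskip\noindent\emph{Step Three: the interaction functional.}
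Let $\chi$ be smooth and nondecreasing, with $\chi=0$ for $r\le3$ and $\chi=1$ for $r\ge4$. We define ${\mathcal I}(t)=\int\chi m\tilde\jmath\,dr$, so that $|{\mathcal I}|\lesssim B^4$. Since $\chi m\ge0$, by \eqref{1d}
$$
{\mathcal I}'\ge\int\big(\partial_r(\chi m)\,\tilde e-\chi\tilde\jmath^{\,2}\big)dr+\int\partial_r^2(\chi m)\,\partial_r\tilde\rho\,dr-27\int\frac{\chi m\tilde\rho}{r^3}dr.
$$
The first integral is nonnegative, because $\partial_r(\chi m)\ge\chi\tilde\rho$. The second one equals $\int\chi(\partial_r\tilde\rho)^2$ plus terms supported in $3\le r\le4$. These terms are bounded by $C(\int_{|x|\le6}\rho)^2\lesssim{\mathcal E}$. The third integral is at most
$$C\iint_{|x'|\le|x|+4}\langle x\rangle^{-3}\rho(z)\rho(z')\lesssim{\mathcal E}.$$
Hence by \eqref{LS}
\begin{equation}\label{PV}
\int_\R\int_4^\infty(\partial_r\tilde\rho)^2drdt\lesssim B^4.
\end{equation}
Finally
$$\sup_{r\ge4}\tilde\rho^{\,3}\le\Big(\frac32\int_4^\infty\tilde\rho^{1/2}|\partial_r\tilde\rho|dr\Big)^2\lesssim B^2\int_4^\infty(\partial_r\tilde\rho)^2dr,$$
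while $(\int_{|x|\le5}\rho)^3\lesssim B^2{\mathcal E}$. The lemma follows from \eqref{LS} and \eqref{PV}.
\end{proof}

\noindent{\em Proof of Proposition \ref{decay}.}
The quantity ${\mathcal M}^{1/2}$ is a seminorm bounded by the $L^2$ norm. We approximate $f$ in $H^1$ by $H^2$ data. For fixed $\nu<\infty$ the corresponding solutions converge to $u_\nu$ in $L^2$, locally uniformly in time. Their $H^1$ norms are bounded independently of $t$ and $\nu$. So Lemma~\ref{mor} and Fatou's lemma bound $\int{\mathcal M}(u_\nu(t))^3dt$ uniformly in $\nu$. Letting $\nu\to\infty$, we get $\int{\mathcal M}(u(t))^3dt<\infty$.

By the equation $\partial_tu$ is bounded in $H^{-1}$. Since $u$ is bounded in $H^1$, it is uniformly continuous with values in $L^2$. Thus ${\mathcal M}(u(t))^3$ is uniformly continuous and integrable, and so it tends to zero.
\hfill$\Box$

\section{Proof of Theorem \ref{main} and Corollary \ref{flat}}

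\begin{prop}\label{global}
The solution given by Theorem~\ref{cauchy} satisfies $\|Du\|_{S(\R)}<\infty$. Moreover $Z(u,[T,\infty))\to0$ as $T\to\infty$.
\end{prop}
\begin{proof}
A unit ball of $\R^n$ lies in a shell $\{||x|-r|\le1\}$ and meets at most three periods in $y$. Hence \eqref{major} gives $\|P_Ku(t)\|_{L^\infty}\lesssim K^{n/2}{\mathcal M}(u(t))^{1/2}$. By Proposition~\ref{decay}, $\eta_K(u,[T,\infty))\to0$ as $T\to\infty$ for each $K$. These numbers are uniformly bounded, so
$$
\eps(T):=\sum_KK^{-\delta}\eta_K(u,[T,\infty))^{\alpha+2-q}\longrightarrow0.
$$
Put $y_k=\|Du\|_{S([T,T+k])}$. Lemma~\ref{nonlin} and the local theory give
$$
y_k\le C_1+C_1\eps(T)y_k^{q-1},\qquad y_1\le C_1,\qquad y_{k+1}\le y_k+C_1,
$$
where $C_1$ depends on $\sup_t\|u(t)\|_{H^1}$ but not on $T$ or $k$. Choose $T$ so large that $C_1\eps(T)(2C_1+1)^{q-1}\le1$. If $y_k\le C_1+1$, then $y_{k+1}\le2C_1+1$, and the first inequality improves this to $y_{k+1}\le C_1+1$. By induction $\|Du\|_{S([T,\infty))}\le C_1+1$.

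Negative times are treated in the same way, and compact intervals are covered by Theorem~\ref{cauchy}. The last assertion follows from $Z(u,[T,\infty))\le\|Du\|_{S(\R)}^{q-2}\eps(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $T<T'$ the Duhamel formula and Lemma~\ref{nonlin} give
$$
\|e^{-iT'\Delta}u(T')-e^{-iT\Delta}u(T)\|_{H^1}\lesssim Z(u,[T,\infty))\,\|Du\|_{S(\R)}.
$$
By Proposition~\ref{global} the right hand side tends to zero as $T\to\infty$. So $e^{-it\Delta}u(t)$ has a limit $f_+$ in $H^1(M)$. Applying this to the solution $\bar u(-t)$, we obtain $f_-$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{flat}]
By the structure theory of flat manifolds \cite[Chapter 3]{Wo}, $M$ is a flat Euclidean vector bundle over a compact flat manifold. That is, $M=(\R^{n-k}\times\R^k)/\Gamma$, where $\Gamma$ acts by orthogonal maps on $\R^{n-k}$ and acts freely, discretely and cocompactly by isometries on $\R^k$.

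Large balls centered on the zero section have volume $O(r^{n-k})$. On the other hand, the product of $\R^{n-k}$ with any ball of $\R^k$ of small fixed radius embeds in $M$. Hence \eqref{growth} means $d=n-k$. The assumptions on $\alpha$ force $n-2<d$, that is $k\le1$.

If $k=0$ then $M=\R^n$, and we apply \cite{GV,Na}. If $k=1$ then $\Gamma$ is generated by one map $(x,y)\mapsto(Rx,y+L)$. For $d\ge2$ we apply Theorem~\ref{main}. For $d=1$ we have $R=\pm1$, so $M$ has a double cover $\R\times\T$. There, for $\alpha>4$, every $H^1$ datum gives a unique global solution in ${\mathcal C}(\R;H^1)$, and this solution scatters \cite{TV2}. By uniqueness, the solution with lifted datum and its scattering states descend to $M$.
\end{proof}

\end{document}
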